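\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\iECC}{\mathsf{iECC}}
\newcommand{\ECC}{\mathsf{ECC}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\fb}{\mathsf{fb}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Positive Rate Is Free for Constant-Round\\ Interactive Error Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an \emph{interactive error correcting code ($\iECC$)} the receiver may talk back, but his symbols count toward the length and can be corrupted. Such codes tolerate more noise than classical ones. Making them short has so far required a separate argument for each protocol, sometimes at a loss in resilience. We show that with a constant number of messages no loss is ever necessary. Over every finite two-way channel, and for every list size, any resilience achieved by $r$-message $\iECC$s of arbitrary length and running time is achieved, up to $\epsilon$, by a deterministic $r$-message $\iECC$ of length $O_\epsilon(k)$ running in polynomial time. Moreover, the optimal $r$-message resilience is computable. For noiseless feedback and finite corruption costs, both statements hold with no bound on the number of messages. As an application, we give a positive rate binary $\iECC$ resilient to $\frac7{12}-\epsilon$ erasures in which the receiver speaks only once.
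\end{abstract}

\tableofcontents

\section{Introduction}

Alice holds a $k$-bit input and must deliver it to Bob, while an adversary tampers with a constant fraction of whatever is sent. If only Alice speaks, she needs an error correcting code, and the picture is sharp. Over the binary alphabet, for any fraction of erasures below $\frac12$, or of bit flips below $\frac14$, there are codes of length $O(k)$ with polynomial time encoders and decoders. Above these thresholds only a bounded number of inputs can be told apart, however long the code is~\cite{Plo60}. So short and efficient codes are as resilient as any others.

Gupta, Kalai and Zhang~\cite{GKZ22} introduced \emph{interactive error correcting codes} ($\iECC$s), in which Bob speaks as well. His symbols count toward the length and are exposed to the adversary, yet they help: the protocol of~\cite{GKZ22} withstands $\frac35-\epsilon$ erasures. Its length is quadratic in $k$. Gupta and Zhang~\cite{GZ22} redesigned it to have linear length, which lowered the resilience to $\frac6{11}-\epsilon$. For bit flips, Efremenko, Kol, Saxena and Zhang~\cite{EKSZ22} passed $\frac14$ with a positive rate protocol in which Bob sends one message, and Gupta and Zhang~\cite{GZ23} showed that no $\iECC$ passes $\frac{13}{47}$.

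In each of these constructions, the length is controlled by arguments specific to the protocol. This raises a general question: \emph{Must an interactive code ever give up resilience in order to be short and efficient?}

We prove that it need not, over any channel, when the number of messages is constant.

\subsection{Our Results}

A two-way channel specifies, for each direction, finite alphabets and the cost to the adversary of turning each input symbol into each output symbol. Costs may be infinite. Bit flips, erasures, larger alphabets, asymmetric errors and noiseless feedback are special cases. We let Bob output a list of $\ell$ candidates, so that $\ell=1$ is unique decoding. Fix a channel and $\ell$, and let $\alpha_r$ be the best resilience that $r$-message $\iECC$s achieve for all input lengths, with no restriction on length or running time. Formal definitions are in Section~\ref{sec:defs}.

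\begin{theorem}\label{thm:main}
For every two-way channel, list size $\ell$, odd $r$ and $\epsilon\in(0,\frac12)$, there is a deterministic $r$-message $\iECC$ for $k$-bit inputs with resilience $\alpha_r-\epsilon$, length $O_\epsilon(k)$ and running time $\poly_\epsilon(k)$. If the running time is not restricted, length $(1/\epsilon)^{O(r)}k$ suffices for all large $k$.
\end{theorem}

The classical dichotomy therefore survives interaction. Below $\alpha_r$ there are efficient codes of positive rate, and above it the number of inputs is bounded. To obtain an efficient positive rate $\iECC$ it is enough to prove that a constant-round protocol of \emph{some} length exists. For $r=1$, general dichotomies between positive rate and bounded size were proved in~\cite{WBBJ19} and, for lists, in~\cite{ZBJ20}. These are the closest earlier results that we know of, and they do not allow interaction.

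The definition of $\alpha_r$ quantifies over all input sizes and all lengths, so it is not clear that any finite computation can locate it. Our second result is that one can.

\begin{theorem}\label{thm:compute}
There is an algorithm that, given a two-way channel, $\ell$, $r$ and $\epsilon$, outputs $\alpha_r$ to within $\epsilon$, together with programs for an efficient $\iECC$ as in Theorem~\ref{thm:main}.
\end{theorem}

This applies, for example, to the optimal bit flip resilience with one noisy feedback message, the setting of~\cite{EKSZ22}. It also applies to each point of the tradeoff between resilience and rounds of noiseless feedback studied in~\cite{BEK25}.

With noiseless feedback we can remove the bound on the number of messages. Let $\alpha_\fb$ be the optimal resilience in Berlekamp's model~\cite{Ber64}, where Alice learns each received symbol before she sends the next.

\begin{theorem}\label{thm:fb}
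For every channel with finite costs and every list size, $\alpha_\fb$ is computable. For every $\epsilon>0$, resilience $\alpha_\fb-\epsilon$ is achieved at positive rate, in polynomial time, with $O(\epsilon^{-2}\log(1/\epsilon))$ rounds of feedback.
\end{theorem}

For bit flips and $\ell=1$, constantly many rounds were shown to suffice in~\cite{GGZ23}, which also keeps the feedback logarithmically short. Bounds on $\alpha_\fb$ for bit flips and larger lists appear in~\cite{GZ25}.

Finally, we illustrate Theorem~\ref{thm:main} in the setting of~\cite{GZ22}, whose $\frac6{11}$ protocol uses $\Theta_\epsilon(k/\log k)$ messages.

\begin{theorem}\label{thm:erasure}
For every $\epsilon>0$ there is a positive rate, polynomial time $\iECC$ over the binary erasure channel that is resilient to $\frac7{12}-\epsilon$ erasures and in which Bob sends a single message. No $\iECC$ in which Bob sends a single message has resilience above $\frac{10}{17}$.
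\end{theorem}

We do not know whether the bound on the number of messages can be dropped when the feedback is noisy. In particular, Theorem~\ref{thm:main} does not apply to the protocol of~\cite{GKZ22}, and we do not determine the optimal bit flip resilience with unboundedly many messages. The algorithm of Theorem~\ref{thm:compute} is far from practical, and we know nothing about the constants in the efficient protocol except that they are computable.

\subsection{Overview of Ideas}

The obvious approach is concatenation: fix a good protocol for a constant number $M$ of inputs, encode $x$ with an outer code over $[M]$, and run one copy of the protocol per symbol. The usual analysis fails. Resilience says that of two executions that look the same to Bob, \emph{one} is expensive. It does not say that their average cost is high. The adversary may make the first execution the expensive one in half of the copies and the second in the other half. We therefore simulate a single copy, in three steps.

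\paragraph{Naming the Views.} Given a received word, we can find constantly many words that the sender might have sent, and a symbolwise rule, such that applying the rule to those words gives a word at about the same distance as the received one from \emph{every} possible sent word. This is weak regularity~\cite{FK99,TTV09}, used where~\cite{GKZ22,GZ22} use list decoding. Each possible sent word comes from a view of the sender, which is described in the same way. After $r$ messages a view is thus named by a finite tree, a \emph{term}, that mentions constantly many inputs. Resilience becomes a statement about the joint statistics of constantly many words at a time. Sampling $O(k)$ positions preserves these statistics, which already gives positive rate.

\paragraph{Making the Protocol Uniform.} By Ramsey's theorem we may pass to a set of inputs on which the statistics depend only on the order of the inputs involved. Ramsey's theorem is used similarly for codes in~\cite{Bli86,WBBJ19} and for distributed algorithms in~\cite{NS95}. A theorem of Kallenberg~\cite{Kal05} then expresses each symbol as a fixed function of independent random labels attached to sets of inputs. The result is a finite object, a \emph{template}, that works for any number of inputs. Templates certify lower bounds on $\alpha_r$ and finite input sets certify upper bounds, so $\alpha_r$ is computable.

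\paragraph{Making It Efficient.} We draw the labels from a small-bias linear code, as in~\cite{NN93}. Every word is then a combination of constantly many codewords, and a list decoder for the code can carry out the regularity step.

\medskip
Infinite costs need extra care, since an approximate description of a received word may contain forbidden symbols. We add a little private noise to every word. If a received word often restricts what could have been sent, it is then consistent with only constantly many terms, and its description can respect all of them exactly.

\section{Preliminaries and Definitions}

\paragraph{Notation.}
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and $W_i$ is the $i$th symbol of a word $W$.
\item For real functions $g,h$ on the positions of a word, $\ip gh$ is the average of $gh$.
\item Distances between distributions are in total variation.
\item Hidden constants may depend on the channel. Except in the exponent $O(r)$, they may also depend on $\ell$ and $r$.
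\end{itemize}

\subsection{Classical Error Correcting Codes}

We need two standard facts. The first is in the style of~\cite{GS00}.

\begin{lemma}\label{lem:code}
For every $\lambda\in(0,1)$ there are linear maps $\ECC:\F_2^K\to\F_2^n$ with $n=O_\lambda(K)$, computable in time $\poly_\lambda(K)$, with the following properties, where $\chi_u=(-1)^{\ECC(u)}$.
\begin{enumerate}
\item $|\ip{\chi_u}{1}|\le\lambda^2/2$ for all $u\neq0$.
\item For every rational $h\in[-1,1]^n$, at most $2/\lambda^2$ messages $u$ have $|\ip h{\chi_u}|\ge\lambda$, and they can be found in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Reed--Solomon code of length $Q=2^m$ over $\F_Q$ and small constant rate. Concatenate it with a binary linear code of dimension $m$, length $O_\lambda(m)$ and bias at most $\lambda^2/8$, which the method of conditional expectations finds in time $\poly_\lambda(Q)$. This gives the first property. If $p$ messages satisfy the inequality in the second, then Cauchy--Schwarz gives $p\lambda\le(p+p^2\lambda^2/2)^{1/2}$, so $p\le2/\lambda^2$. Likewise, in each block at most $8/\lambda^2$ inner codewords have correlation at least $\lambda/2$ with $h$ in absolute value. Each $u$ that we seek appears among these in at least a $\lambda/2$ fraction of the blocks. If the outer rate is small enough, Sudan's algorithm~\cite{Sud97} finds it.
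\end{proof}

\begin{lemma}[BCH syndrome decoding; see~\cite{DORS08}]\label{lem:bch}
Fix $t$. For $P\subseteq\F_{2^m}\setminus\{0\}$ let $\psi(P)=\sum_{\beta\in P}(\beta,\beta^3,\dots,\beta^{2t-1})\in\F_2^{tm}$. Then $\psi$ is injective on sets of size at most $t$, and such a set can be recovered from $\psi(P)$ in deterministic time $\poly(m)$.
\end{lemma}

\subsection{Spreadable Arrays}

A family of random variables $(Z_J)$, indexed by the finite subsets of $\N$, is \emph{spreadable} if $(Z_{g(J)})$ has the same law as $(Z_J)$ for every strictly increasing $g:\N\to\N$.

\begin{theorem}[{Kallenberg~\cite[Theorem 7.15]{Kal05}}]\label{thm:kal}
If $(Z_J)$ is spreadable and takes values in a finite set, then there are measurable functions $F_0,F_1,\dots$ such that $(Z_J)$ has the same law as $\big(F_{|J|}((\xi_I)_{I\subseteq J})\big)$. Here the $\xi_I$ are independent and uniform on $[0,1]$, and the arguments are listed according to the position of $I$ inside the ordered set $J$.
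\end{theorem}

\subsection{Interactive Error Correcting Codes}\label{sec:defs}

\begin{definition}[Channel]
A \emph{channel} consists of finite alphabets $\Sigma,\Gamma$ and a cost function $c:\Sigma\times\Gamma\to([0,1]\cap\Q)\cup\{\infty\}$ such that every $a$ has some $b$ with $c(a,b)=0$. An output $b$ is \emph{legal} for $a$ if $c(a,b)<\infty$, and \emph{universal} if it is legal for every $a$. A \emph{two-way channel} is a pair of channels, a forward one for Alice and a backward one for Bob.
\end{definition}

For bit flips, $c(a,b)=\one[a\ne b]$. For erasures, $c(a,a)=0$, $c(a,\bot)=1$ and $c(a,1-a)=\infty$. The noiseless channel is binary with $c(a,b)=\infty$ for $a\neq b$. We put $\bar c=\min(c,1)$ and extend $c$ and $\bar c$ to words by summing over positions. When we discuss one message, $\Sigma,\Gamma,c$ refer to the channel that carries it. Throughout, $q\ge2$ is an upper bound on all alphabet sizes, and $\ell$ is fixed.

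\begin{definition}[Interactive Error Correcting Code]
Let $r$ be odd. An \emph{$r$-message protocol} on a finite input set $X$ has fixed message lengths $n_1,\dots,n_r\ge1$ and length $N=\sum_jn_j$. Alice holds $x\in X$ and sends the odd-numbered messages, and Bob sends the others. Each message is a function of the sender's \emph{view}, which consists of the words received so far and, for Alice, of $x$.

An \emph{execution} is a choice of $x$ and of all received words. Its cost is the sum of $c(\text{sent word},\text{received word})$ over the messages. The protocol is \emph{$\alpha$-resilient} if no final view of Bob occurs in executions of cost less than $\alpha N$ for $\ell+1$ distinct inputs.
\end{definition}

Equivalently, Bob can output at most $\ell$ inputs that include $x$ whenever the cost is less than $\alpha N$. We define $\alpha_r$ as the supremum of the $\alpha\in[0,1]$ for which $\alpha$-resilient $r$-message protocols exist on every finite $X$. Every input has an execution of cost $0$, so for $\alpha>0$ an $\alpha$-resilient protocol satisfies
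\begin{equation}\label{eq:long}
|X|\le\ell q^N .
\end{equation}

\section{From Protocols to Templates}\label{sec:templates}

Fix the two-way channel and $r$. Let $\delta\le1/q$ be a power of $\frac12$, and set
\[
L=\frac{2q^2}{\delta^4}+\frac4{\delta^2},\qquad \gamma=\frac{\delta^{q+4}}{2q^2},\qquad d=(L+1)^r .
\]

\subsection{Terms and Models}

A $j$-term will name a view from which message $j$ is sent, and an $(r+1)$-term will name a final view of Bob.

\begin{definition}[Term]
Let $X$ be a totally ordered set of inputs. The only $0$-term is the empty term, and the $1$-terms are the elements of $X$. For $j\in[r]$, a \emph{$j$-description} is a tuple $D=(\sigma_1,\dots,\sigma_L;f)$. Here the $\sigma_i$ are $j$-terms, and $f$ assigns to each $\mathbf a\in\Sigma^L$ a distribution $f(\mathbf a)$ on $\Gamma$ whose probabilities are multiples of $\delta$. A \emph{$(j+1)$-term} is a pair $(\tau,D)$ of a $(j-1)$-term and a $j$-description.
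\end{definition}

The description $D$ stands for a word obtained by applying $f$, position by position, to the words sent by $\sigma_1,\dots,\sigma_L$. The \emph{support} of a term is the set of inputs that occur in it, and has size at most $d$. The \emph{type} of a term is obtained by renaming its support to $1,2,\dots$ in increasing order. There are finitely many types.

\begin{definition}[Run]
A pair $(\sigma,D)$ of a $j$-term and a $j$-description $D=(\sigma_1,\dots,\sigma_L;f)$ is \emph{admissible} if one of the following holds.
\begin{enumerate}
\item Every $f(\mathbf a)$ is supported on universal outputs.
\item There is an $i$ such that $\sigma=\sigma_i$ and every $f(\mathbf a)$ is supported on outputs legal for $a_i$.
\end{enumerate}
A \emph{run} is a sequence $\tau_0,\dots,\tau_{r+1}$, with $\tau_j$ a $j$-term, such that for each $j\in[r]$ we have $\tau_{j+1}=(\tau_{j-1},D_j)$ with $(\tau_j,D_j)$ admissible. Its \emph{input} is $\tau_1$ and its \emph{end} is $\tau_{r+1}$.
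\end{definition}

Admissibility does not refer to any probabilities of sent symbols. This is what lets us take limits despite infinite costs.

\begin{definition}[Model]
A \emph{model} on $X$ consists of a probability vector $(\nu_1,\dots,\nu_r)$ and, for each $j\in[r]$, a joint law for symbols $w(\sigma)\in\Sigma$ indexed by the $j$-terms. For a $j$-term $\sigma$ and a $j$-description $D=(\sigma_1,\dots,\sigma_L;f)$, put
\[
C(\sigma,D)=\E\,\bar c(w(\sigma),b),\qquad\text{where } b\sim f(w(\sigma_1),\dots,w(\sigma_L)).
\]
The \emph{cost} of a run is $\sum_j\nu_jC(\tau_j,D_j)$. The \emph{value} $\val$ of the model is the largest $v\le1$ for which there are no $\ell+1$ runs with distinct inputs, a common end, and costs less than $v$.
\end{definition}

Restricting a model to a subset of $X$ cannot decrease its value. Let $A(M)$ be the supremum of the values of models on $[M]$, and let $A=\inf_MA(M)$.

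\begin{lemma}\label{lem:model}
$A\ge\alpha_r$.
\end{lemma}

\begin{proof}
Fix $M$, $0<\alpha<\alpha_r$ and $\theta>0$. By~\eqref{eq:long}, after discarding inputs we have $\alpha$-resilient protocols on $[M]$ with $N$ as large as we like. Take one and put $\nu_j=n_j/N$.

We attach a view to every term by induction. The empty term gets Bob's initial view, and $x$ gets Alice's initial view on input $x$. Suppose the $j$-terms have views. Let $W(\sigma)$ be the $j$th message as sent from the view of $\sigma$, and let $(w(\sigma))_\sigma$ be the symbols of these words at a common uniformly random position. For a $j$-description $D=(\sigma_1,\dots,\sigma_L;f)$, draw a word $Y(D)$ with independent symbols, the $i$th from $f(W(\sigma_1)_i,\dots,W(\sigma_L)_i)$. For each $j$-term $\sigma$, the bound
\[
\bar c(W(\sigma),Y(D))\le n_jC(\sigma,D)+\theta N
\]
fails with probability at most $e^{-2\theta^2N}$, by Hoeffding's inequality. The number of terms does not depend on $N$, so for large $N$ we can fix an outcome $Y(D)$ that satisfies all of these bounds. The view of $(\tau,D)$ is the view of $\tau$ followed by $Y(D)$.

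If $(\sigma,D)$ is admissible, then every symbol of $Y(D)$ is legal for the corresponding symbol of $W(\sigma)$, so $c$ and $\bar c$ agree on this pair. A run of cost $v$ therefore gives an execution with the same input and cost at most $(v+r\theta)N$. Bob's final view in it depends only on the end of the run. Hence the model has value at least $\alpha-r\theta$.
\end{proof}

\subsection{Templates}

\begin{definition}[Template]
A \emph{template} consists of a probability vector $\nu$ with positive rational entries, an integer $b_0$, and a $\Sigma$-valued function $F_T$ for each type $T$ of $j$-terms, $j\in[r]$. It defines a model on every ordered set $X$, as follows. Give each $J\subseteq X$ with $|J|\le d$ an independent uniform label $u_J\in\{0,1\}^{b_0}$. For a term $\sigma$ of type $T$ and support $J$, let
\[
w(\sigma)=F_T\big((u_I)_{I\subseteq J}\big),
\]
with the arguments listed by the position of $I$ inside $J$. The \emph{value} of the template is the value of this model on $X=\Q$.
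\end{definition}

Any $\ell+1$ runs mention a bounded number of inputs, and their costs depend only on the order of those inputs. So the value of a template is a rational number that a finite enumeration computes, and it equals the value of the model on $\N$.

\begin{lemma}\label{lem:template}
For every $\theta>0$ there is a template of value at least $A-\theta$.
\end{lemma}

\begin{proof}
Fix $m$. Partition the compact set of models on $[m]$ into finitely many classes, so that within a class the laws differ by at most $1/m$. For large $M$, take a model on $[M]$ of value at least $A-1/m$, and color each $m$-subset of $[M]$ by the class of the restricted model. By Ramsey's theorem there is a $2m$-subset all of whose $m$-subsets have the same color. Restrict the model to its first $m$ elements and rename them $1,\dots,m$. Any two subsets of $[m]$ of equal size are initial segments of $m$-subsets of the homogeneous set, because we can complete them with its last $m$ elements. So the laws on these two subsets, identified in increasing order, differ by at most $1/m$.

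Now let $m\to\infty$ along a subsequence on which $\nu$ and all finite-dimensional laws converge. The limit is a model on $\N$ whose laws are invariant under increasing maps. The set of runs does not depend on the model, and the cost of each run converges, so the limit has value at least $A$.

Fix $j$. For a finite $J\subseteq\N$, let $Z_J$ list the symbols $w(\sigma)$ of the $j$-terms with support $J$, indexed by type. This family is spreadable, so by Theorem~\ref{thm:kal} we may take each $w(\sigma)$ to be a measurable function of the $\xi_I$, with $I$ inside the support of $\sigma$, that depends only on the type of $\sigma$. For $b_0$ large, each of these finitely many functions agrees with a function of the first $b_0$ binary digits of its arguments, except with probability $\theta/(2L+2)$. Each $C(\sigma,D)$ involves at most $L+1$ symbols, so this replacement changes it by at most $\theta/2$. Finally, replace $\nu$ by a positive rational probability vector within $\ell_1$-distance $\theta/2$.
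\end{proof}

\section{Positive Rate Protocol}

\subsection{Overview}

We now turn a model on a finite set $X$ into a protocol. Each party holds a term and sends the word of that term. On receiving a word, a party finds a description of it and extends his or her term. An execution thereby traces out a run of about the same cost.

The words must imitate the model, with private noise added. The \emph{ideal law} for message $j$ is the law of the pairs $(w(\sigma),\eta(\sigma))$, indexed by $j$-terms. Here the $\eta(\sigma)$ are independent of $w$ and of each other. Each equals any given $a\in\Sigma$ with probability $\delta$, and equals a blank $*$ otherwise.

\begin{definition}[Realization]
A \emph{realization} of a model has lengths $n_j=\nu_jN$. It gives every $j$-term $\sigma$ a \emph{clean word} $W(\sigma)\in\Sigma^{n_j}$ and a \emph{noise word} $H(\sigma)\in(\Sigma\cup\{*\})^{n_j}$. For any set of at most $L+1$ $j$-terms, the symbols of their clean and noise words at a uniformly random position must be within $\gamma$ of the ideal law. The \emph{sent word} $\widetilde W(\sigma)$ equals $H(\sigma)$ where that is not blank, and $W(\sigma)$ elsewhere.
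\end{definition}

\subsection{Protocol}

\begin{framed}
\begin{center}\textbf{Protocol 1: The $\iECC$ of a realized model}\end{center}

Alice starts with the $1$-term $x$ and Bob with the empty term. In message $j$, the sender transmits the sent word of his or her current $j$-term. The receiver holds a $(j-1)$-term $\tau$ and gets a word $Y$. The receiver computes a description $D$ as follows and replaces $\tau$ by $(\tau,D)$.

\begin{enumerate}
\item Call $Y$ \emph{restrictive} if at least a $\delta$ fraction of its symbols are not universal. If it is, let $S$ be the set of all $j$-terms $\sigma$ with $c(\widetilde W(\sigma),Y)<\infty$. Otherwise let $S=\emptyset$. Start a list with the elements of $S$, or with an arbitrary $j$-term if $S$ is empty.

\item Partition the positions into cells according to the clean symbols of the listed terms. For $b\in\Gamma$, let $h_b$ be $\one[Y=b]$ minus its average on each cell. The \emph{discrepancy} of a $j$-term $\sigma$ is
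\[
\max_{a,b}\,\big|\ip{h_b}{\one[W(\sigma)=a]}\big| .
\]
Either append a term of discrepancy more than $\delta/2$ and repeat this step, or stop. Stopping is allowed only if no term has discrepancy more than $\delta$.

\item Pad the list to $\sigma_1,\dots,\sigma_L$ by repeating its last entry. For $\mathbf a\in\Sigma^L$, let $f_0(\mathbf a)$ be the distribution of the symbols of $Y$ on the cell with clean symbols $\mathbf a$ (arbitrary if the cell is empty). If $Y$ is restrictive, let $\Gamma(\mathbf a)$ be the set of outputs legal for all of $a_1,\dots,a_{|S|}$. Otherwise let it be the set of universal outputs.

\item Obtain $f(\mathbf a)$ from $f_0(\mathbf a)$ by deleting the mass outside $\Gamma(\mathbf a)$, rounding the remaining probabilities down to multiples of $\delta$, and placing all missing mass on one element of $\Gamma(\mathbf a)$. Let $D=(\sigma_1,\dots,\sigma_L;f)$.
\end{enumerate}

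At the end, Bob outputs the inputs of all runs of cost less than $\val$ that end in his final term.
\end{framed}

\subsection{Analysis}

\begin{claim}\label{clm:defined}
The list never has more than $L$ entries, and every $\Gamma(\mathbf a)$ is nonempty.
\end{claim}

\begin{proof}
Suppose $Y$ is restrictive. Then there are a symbol $a$ and a set $B$ of at least a $\delta/q$ fraction of the positions on which $Y$ is illegal for $a$. Put $\phi_\sigma=\delta-\one[H(\sigma)=a]$. If $\sigma\in S$, then $H(\sigma)$ avoids $a$ on $B$, so
\begin{equation}\label{eq:noise}
\ip{\one_B}{\phi_\sigma}\ge\delta^2/q .
\end{equation}
For $\sigma\ne\sigma'$, the product $\phi_\sigma\phi_{\sigma'}$ has mean $0$ under the ideal law and takes values in an interval of length at most $1$. So $\ip{\phi_\sigma}{\phi_{\sigma'}}\le\gamma$. Summing~\eqref{eq:noise} over $S$ and applying Cauchy--Schwarz gives $|S|\delta^2/q\le(|S|+\gamma|S|^2)^{1/2}$. Since $\gamma\le\delta^4/(2q^2)$, it follows that $|S|\le2q^2/\delta^4$.

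In Step 2, consider the sum over $b$ of the squared norm of the cellwise average of $\one[Y=b]$. It lies in $[0,1]$, and refining the cells decreases none of its summands. Appending a term of discrepancy more than $\delta/2$ increases one summand by more than $\delta^2/4$, by Cauchy--Schwarz. So at most $4/\delta^2$ terms are appended, which proves the first statement.

If $Y$ is not restrictive, it contains a universal symbol. If it is restrictive, choose at most $q$ indices $i\le|S|$ that represent the distinct symbols among $a_1,\dots,a_{|S|}$. The corresponding terms are distinct. Under the ideal law, $\eta(\sigma_i)=a_i$ holds for all chosen $i$ with probability at least $\delta^q>\gamma$. So this happens at some position, and the symbol of $Y$ there lies in $\Gamma(\mathbf a)$.
\end{proof}

\begin{claim}\label{clm:cost}
If a $j$-term $\sigma$ has $c(\widetilde W(\sigma),Y)<\infty$, then $(\sigma,D)$ is admissible and
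\[
C(\sigma,D)\le c(\widetilde W(\sigma),Y)/n_j+4q^2\delta .
\]
\end{claim}

\begin{proof}
If $Y$ is not restrictive, then $f$ uses only universal outputs. If it is restrictive, then $\sigma=\sigma_i$ for some $i\le|S|$, and $f(\mathbf a)$ uses only outputs legal for $a_i$. In both cases $(\sigma,D)$ is admissible.

For the cost, start from the average of $\bar c(\widetilde W(\sigma),Y)$ over positions, which equals $c(\widetilde W(\sigma),Y)/n_j$. We make five changes and bound the increase caused by each.
\begin{enumerate}
\item Replace $\widetilde W(\sigma)$ by $W(\sigma)$. They differ on at most a $q\delta+\gamma$ fraction of the positions.

\item Replace $Y$ by a sample from $f_0$ applied to the listed clean words. The change has absolute value $\big|\sum_{a,b}\bar c(a,b)\ip{h_b}{\one[W(\sigma)=a]}\big|\le q^2\delta$.

\item Move the mass that lies outside $\Gamma(\mathbf a)$. Its average is the fraction of positions at which $Y$ is outside $\Gamma(\mathbf a)$, where $\mathbf a$ lists the clean symbols there. If $Y$ is not restrictive, this is less than $\delta$. Otherwise fix $b\in\Gamma$, and let $i(\mathbf a)$ be the least $i\le|S|$ for which $b$ is illegal for $a_i$, when there is one. At a position where $Y=b\notin\Gamma(\mathbf a)$, the noise of $\sigma_{i(\mathbf a)}$ is not blank, because $Y$ is legal for its sent word. Under the ideal law the noise is independent of $\mathbf a$. So the event that $i(\mathbf a)$ exists and this noise is not blank has ideal probability at most $q\delta$. Summing over $b$, the mass moved is at most $q(q\delta+\gamma)$.

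\item Round. This moves mass at most $q\delta$.

\item Replace the clean symbols of $\sigma,\sigma_1,\dots,\sigma_L$ at a random position by their law in the model. This costs at most $\gamma$.
\end{enumerate}
We arrive at $C(\sigma,D)$, and the total increase is at most $(2q^2+2q)\delta+(q+2)\gamma\le4q^2\delta$.
\end{proof}

\begin{lemma}\label{lem:resilient}
Protocol 1 is $(\val-4q^2\delta)$-resilient.
\end{lemma}

\begin{proof}
By the definition of $\val$, Bob outputs at most $\ell$ inputs. Consider an execution of cost less than $(\val-4q^2\delta)N$. By Claim~\ref{clm:cost}, the terms held by the two parties form a run with input $x$ and cost less than $\val$. It ends in Bob's final term, so he outputs $x$.
\end{proof}

It remains to find short realizations.

\begin{lemma}\label{lem:explicit}
For every template, the model on $X=[2^k]$ has a realization with $N=O(k)$ for which Protocol 1 runs in deterministic time $\poly(k)$. The constants depend only on $\delta$ and the template.
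\end{lemma}

\begin{proof}
\emph{The words.} The ideal law is generated by independent uniform \emph{seed bits}. There are $b_0$ of them for each set of at most $d$ inputs, and $\log_2(1/\delta)$ for the noise of each term. Sets and terms have $O(k)$-bit descriptions, so we can name the seed bits by distinct nonzero elements of $\F_{2^m}$ with $m=O(k)$. Let $t$ be a constant that bounds the number of seed bits on which the clean and noise symbols of $L+1$ terms depend.

Put $\lambda=\gamma/2^{t+3}$. Take $\psi$ from Lemma~\ref{lem:bch}, and take $\ECC:\F_2^{tm}\to\F_2^n$ from Lemma~\ref{lem:code}. At position $i\in[n]$, give the seed bit $\beta$ the value $\ECC(\psi(\{\beta\}))_i$, and compute all clean and noise symbols from these values. For a set $P$ of at most $t$ seed bits, write $\chi_P=\chi_{\psi(P)}$ for their parity. If $P$ is nonempty then $\psi(P)\ne0$, so $\chi_P$ has bias at most $\lambda^2/2$. Hence any $t$ seed bits are within $2^t\lambda^2/2\le\gamma$ of uniform.

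In message $j$ we repeat the $n$ positions $Q\nu_j$ times, where $Q$ is a common denominator of the $\nu_j$. This is a realization with $N=Qn=O(k)$, and each word is computable in polynomial time.

Call $P$ \emph{heavy} for a function $h$ with values in $[-1,1]$ if $|\ip h{\chi_P}|\ge\lambda$. After averaging $h$ over the repetitions, Lemmas~\ref{lem:code} and~\ref{lem:bch} find all heavy sets of size at most $t$ in polynomial time. There are at most $2/\lambda^2$ of them.

\medskip
\emph{Step 1.} Suppose $Y$ is restrictive, and take $a$ and $B$ as in the proof of Claim~\ref{clm:defined}. The function $\phi_\sigma$ is a combination of at most $2^t$ nonempty parities of the noise bits of $\sigma$, with coefficients of absolute value at most $1$. If $\sigma\in S$, then by~\eqref{eq:noise} one of these parities is heavy for $\one_B$. The name of a noise bit reveals its term. So the heavy sets yield constantly many candidates that include all of $S$, and we test each one directly.

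\medskip
\emph{Step 2.} Let $X_0$ be the set of inputs mentioned by the sets that are heavy for some $h_b$. It has constant size. The indicator $\one[W(\sigma)=a]$ is a combination of at most $2^t$ parities, with coefficients of absolute value at most $1$. The parities that are not heavy for $h_b$ contribute at most $2^t\lambda\le\delta/8$ to its inner product with $h_b$.

Suppose $\sigma'$ is obtained from $\sigma$ by an increasing map, defined on $X_0$ and the support of $\sigma$, that fixes $X_0$ pointwise. Every heavy parity involves only inputs in $X_0$, so it has the same coefficient for $\sigma$ and for $\sigma'$. The discrepancies of $\sigma$ and $\sigma'$ therefore differ by at most $\delta/4$.

By moving inputs down inside the gaps of $X_0$, we can always choose $\sigma'$ with support in
\[
X_1=\{y+i:\ y\in X_0\cup\{0\},\ 0\le i\le d\}\cap X .
\]
There are constantly many terms with support in $X_1$, and we compute all their discrepancies. If one exceeds $\delta/2$, we append that term. If none does, then no term has discrepancy more than $\delta$, and we stop. Steps 3 and 4 are plainly efficient.

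\medskip
\emph{The output.} We let $\val$ be the value of the template and let Bob consider runs over $\Q\supseteq X$. The proof of Lemma~\ref{lem:resilient} is unaffected. Suppose a run of cost less than $\val$ ends in Bob's term $\tau$. Its input must lie in the support of $\tau$. Otherwise, the order automorphisms of $\Q$ that fix this support would give infinitely many such runs with distinct inputs. So Bob only has to test the at most $d$ inputs in the support of $\tau$, by enumerating the constantly many order types of runs that end in $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:model} and~\ref{lem:template} there is a template of value at least $\alpha_r-\delta$. By Lemmas~\ref{lem:resilient} and~\ref{lem:explicit} it gives a polynomial time protocol of length $O(k)$ and resilience $\alpha_r-5q^2\delta$. Taking $\delta\le\epsilon/(5q^2)$ proves the first statement.

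For the second, Lemma~\ref{lem:model} gives a model on $[2^k]$ of value at least $\alpha_r-\delta$. For a large integer $N_0$, put $n_j=\lceil(\nu_j+\delta/r)N_0\rceil$ and replace $\nu_j$ by $n_j/\sum_in_i$. This changes the value by $O(\delta)$. Draw the $n_j$ positions of message $j$ independently from the ideal law. There are $O_\delta(2^{kd(L+1)})$ ways to choose at most $L+1$ terms and an event concerning their symbols. For each choice, the frequency of the event deviates from its probability by more than $\gamma$ with probability at most $2e^{-2\gamma^2n_j}$. So for large $k$, a realization exists once every $n_j\ge kd(L+1)/\gamma^2$. This needs only $N=(1/\delta)^{O(r)}k$. Now apply Lemma~\ref{lem:resilient} with $\delta=\Theta(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
Take $\delta\le\epsilon/(5q^2)$. The value of a model on $[M]$ is an explicit Lipschitz function on a product of simplices. So a grid search computes a number $\widehat A(M)$ within $\delta$ of $A(M)$. Enumerate all pairs consisting of an integer $M$ and a template, until the value $\val$ of the template satisfies $\widehat A(M)\le\val+3\delta$. The search ends, since some $M$ has $A(M)\le A+\delta$, and by Lemma~\ref{lem:template} some template has $\val\ge A-\delta$. When it ends,
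\[
\val-4q^2\delta\ \le\ \alpha_r\ \le\ A(M)\ \le\ \val+4\delta .
\]
The first inequality holds by Lemmas~\ref{lem:resilient} and~\ref{lem:explicit}, and the second by Lemma~\ref{lem:model}. Output $\val$ and the protocol of Lemma~\ref{lem:explicit}.
\end{proof}

\section{Noiseless Feedback}

In a \emph{feedback code}, Alice sends $N$ symbols and learns each received symbol before sending the next. Resilience is defined as before, and $\alpha_\fb$ is the supremum of the $\alpha\in[0,1]$ achievable on every finite input set. In this section all forward costs are finite, and $\alpha_r$ refers to the two-way channel whose backward direction is noiseless.

\subsection{Overview}

We show that $\alpha_r$ converges to $\alpha_\fb$ at an explicit rate. Bob plays a good feedback code, the \emph{guide}, against an imaginary adversary, and Alice sends long stretches of that play at once. The imaginary adversary always responds optimally to weights that favor the inputs on which she has fallen behind the real one. This is the extremal shift method of Krasovskii and Subbotin~\cite{KS88}, related to Blackwell approachability~\cite{Bla56}, with the weights of~\cite{FS97}. To make the number of rounds independent of the number of inputs, we track only a few inputs individually. All others imitate a random member of a common pool.

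\subsection{Protocol}

Let $B$ be an integer, let $K=qB^2+1$, and assume $\ln K\le B$. Put
\[
\theta=\frac1{\sqrt B},\qquad \zeta=\sqrt{\frac{\ln K}B},\qquad \Delta=2\zeta+2\theta+\frac3B .
\]
Fix $\Delta<\alpha<\alpha_\fb$ and an input set $[M]$. The guide is an $\alpha$-resilient feedback code whose inputs we call \emph{coins}. We take the number of coins large in terms of $B$, $q$ and $\ell$. By~\eqref{eq:long} its length is then at least $B^2$. Each symbol costs at most $1$, so after dropping fewer than $B$ final symbols we may assume that the guide has length $Bn$ and is $(\alpha-1/B)$-resilient.

\begin{framed}
\begin{center}\textbf{Protocol 2: Simulating a feedback code with $2B-1$ messages}\end{center}

Bob keeps an imaginary received word for the guide, initially empty, and a \emph{pool} $P$, initially the set of all coins. He also keeps $K$ \emph{slots}. Slot $i$ has a balance $e_i$, initially $0$, and is either empty or holds an input and a coin. Initially all slots are empty. Each of $B$ epochs proceeds as follows.

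\begin{enumerate}
\item Bob sets weights $\mu_i\propto e^{\zeta e_i}$ that sum to $1$, and extends the imaginary word by $n$ symbols. At step $p\in[n]$, the guide prescribes a symbol $W(z)_p$ for each coin $z$. Let $c_{i,p}(b)=c(W(z)_p,b)$ if slot $i$ holds the coin $z$. If slot $i$ is empty, let $c_{i,p}(b)$ be the average of this quantity over $z\in P$. Bob appends an output $b_p$ that minimizes $\sum_i\mu_ic_{i,p}(b)$. Let $v_i=\E_p\,c_{i,p}(b_p)$.

\item Bob sends Alice the imaginary word, the pool and the contents of the slots. In the first epoch she can compute these herself.

\item Alice's message has a position for every pair $(p,\omega)$ with $p\in[n]$ and $\omega:[M]\to P$. All positions are repeated equally often, to reach a length that is the same in every epoch. She sends $W(z)_p$ if her input $x$ shares a slot with the coin $z$, and $W(\omega(x))_p$ if $x$ is in no slot.

\item Bob receives $Y$. He lets $u_i$ be the average over positions of $c_{i,p}$ applied to the received symbol, and adds $v_i-u_i$ to $e_i$. Write $v_*,u_*$ for the values of $v_i,u_i$ at an empty slot. He removes from $P$ every coin $z$ with $\E_p\,c(W(z)_p,b_p)>v_*+\theta$.

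\item An input in no slot is \emph{exceptional} if its message for this epoch has average cost less than $u_*-\theta$ against $Y$. Bob puts each exceptional input in an empty slot, together with a coin that he takes out of $P$.
\end{enumerate}
\end{framed}

Bob's messages do not grow with the number of repetitions in Step 3. We choose that number so large that Bob sends at most $1/B$ times as many symbols as Alice.

\subsection{Analysis}

\begin{claim}
Each epoch has fewer than $qB$ exceptional inputs. Some slot stays empty throughout, and the pool always has more than $\ell$ coins.
\end{claim}

\begin{proof}
For an input $x$ in no slot and $b\in\Gamma$, put
\[
\phi_{x,b}(p,\omega)=c(W(\omega(x))_p,b)-\E_{z\in P}\,c(W(z)_p,b).
\]
The average cost of $x$ in this epoch is $u_*+\rho_x$, where $\rho_x=\sum_b\ip{\one[Y=b]}{\phi_{x,b}}$. For fixed $b$, the functions $\phi_{x,b}$ are orthogonal and have norm at most $1$. By Cauchy--Schwarz and Bessel's inequality, $\sum_x\rho_x^2\le q\sum_b\Pr[Y=b]=q$. So fewer than $q/\theta^2=qB$ inputs have $\rho_x<-\theta$, and fewer than $K$ slots are ever filled.

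By Markov's inequality, Step 4 keeps at least a $\theta/(1+\theta)$ fraction of the pool. Step 5 removes fewer than $qB$ coins. So the pool stays large if it starts large enough.
\end{proof}

\begin{theorem}\label{thm:rounds}
$\alpha_\fb-\Delta\le\alpha_{2B-1}\le\alpha_\fb$.
\end{theorem}

\begin{proof}
The upper bound holds because, with feedback, Alice can compute Bob's messages herself, and omitting them only shortens the protocol.

For the lower bound we show that Protocol 2 is $(\alpha-\Delta)$-resilient. By the choice of $b_p$, every epoch has $\sum_i\mu_i(v_i-u_i)\le0$. Since $|v_i-u_i|\le1$ and $e^y\le1+y+y^2$ for $|y|\le1$, the sum $\sum_ie^{\zeta e_i}$ grows by a factor of at most $1+\zeta^2$ per epoch. At the end, therefore, every slot has
\[
e_i\le\frac{\ln K}\zeta+\zeta B=2\zeta B .
\]

Suppose $\ell+1$ inputs give Bob the same view, each at cost less than $(\alpha-\Delta)N$. These costs are finite, so Bob's messages arrive intact. Each of the inputs has average cost less than $\alpha-\Delta+1/B$ per symbol sent by Alice. Associate with each its slot and its coin. For those in no slot, use a slot that stays empty and distinct coins from the final pool.

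Fix one such input $x$, with slot $i$ and coin $z$. Consider an epoch during which slot $i$ is empty. The coin $z$ survives Step 4, so its average cost against the imaginary word is at most $v_i+\theta$. The average cost of $x$ is at least $u_i-\theta$, except in the one epoch in which $x$ is exceptional, where it is at least $u_i-1$. In an epoch during which slot $i$ is filled, the two costs are exactly $v_i$ and $u_i$. Averaging over epochs, the cost of $z$ per symbol of the guide is less than
\[
\Big(\alpha-\Delta+\frac1B\Big)+\frac{e_i}B+2\theta+\frac1B\ \le\ \alpha-\frac1B .
\]
This holds for $\ell+1$ distinct coins and one received word, which contradicts the resilience of the guide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fb}]
Choose $B=O(\epsilon^{-2}\log(1/\epsilon))$ with $\Delta\le\epsilon/2$. By Theorem~\ref{thm:rounds}, it suffices to apply Theorems~\ref{thm:main} and~\ref{thm:compute} with $r=2B-1$ and accuracy $\epsilon/2$.
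\end{proof}

\section{$7/12$ Protocol}

In this section both directions are binary erasure channels, $\ell=1$ and $r=3$. By Theorem~\ref{thm:main} we may ignore length and running time, so we use codes with doubly exponentially many positions. As in~\cite{GKZ22,GZ22}, Bob list decodes and then asks Alice to resolve his list. The new point is that Alice answers even when she is unsure of the question. She picks among the possible questions by min-wise sampling~\cite{Bro97}.

\subsection{Protocol}

\begin{framed}
\begin{center}\textbf{Protocol 3: One feedback message, resilience $\frac7{12}$}\end{center}

The positions of each message are repeated equally often, so that the three messages take fractions $\frac13$, $\frac16$ and $\frac12$ of the length.

\begin{enumerate}
\item There is a position for each function $g:X\to\{0,1\}$, where Alice sends $g(x)$. Bob lets $\Lambda$ be the set of inputs consistent with what he receives.

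\item There is a position for each function $G$ from subsets of $X$ to $\{0,1\}$, where Bob sends $G(\Lambda)$. Alice lets $\mathcal L$ be the family of subsets that contain $x$ and are consistent with what she receives.

\item A position consists of a linear order on the subsets of $X$ and, for each subset, a coloring of it by $\{0,1\}$ whose class sizes differ by at most one. Alice takes the first set in $\mathcal L$ and sends the color of $x$ in it.
\end{enumerate}
\end{framed}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:erasure}]
We first show $\alpha_3\ge\frac7{12}$. Consider two executions of Protocol 3 of finite cost, with inputs $x\ne x'$ and the same view for Bob. Then $x,x'\in\Lambda$, and both of Alice's families $\mathcal L,\mathcal L'$ contain $\Lambda$. Let $m=|\Lambda|\ge2$, and assume $s=|\mathcal L|\ge|\mathcal L'|$. We bound the cost of the execution with input $x$.

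The first messages of $m$ distinct inputs all agree on a $2^{1-m}$ fraction of the positions, so at least $1-2^{1-m}$ of the first message is erased. Likewise, at least $1-2^{1-s}$ of the second message is erased.

Consider a random position of the third message. If the two Alices pick different sets, their bits are independent and uniform. If they pick the same set, of size $m'$, their bits differ with probability
\[
d_{m'}=\lfloor m'^2/4\rfloor\Big/\binom{m'}2\ \ge\ \frac12+\frac1{2m'} .
\]
Both pick $\Lambda$ with probability $1/|\mathcal L\cup\mathcal L'|\ge1/(2s-1)$. Every position where their bits differ must be erased. So the erased fraction of the whole protocol is at least
\[
\frac13\big(1-2^{1-m}\big)+\frac16\big(1-2^{1-s}\big)+\frac12\Big(\frac12+\frac{d_m-1/2}{2s-1}\Big).
\]
We check that this is at least $\frac7{12}$.
\begin{itemize}
\item If $m=2$, then $d_m=1$, and the expression equals $\frac7{12}+\frac1{4(2s-1)}-\frac{2^{1-s}}6$. This suffices because $3\cdot2^s\ge4(2s-1)$ for all integers $s\ge1$.
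\item If $m\ge3$ and $s\ge2$, it is at least $\frac14+\frac1{12}+\frac14=\frac7{12}$.
\item If $m\ge3$ and $s=1$, it is at least $\frac7{12}+\frac1{4m}-\frac{2^{1-m}}3$. This suffices because $3\cdot2^m\ge8m$ for $m\ge3$.
\end{itemize}
Theorem~\ref{thm:main} now gives the first statement.

For the second, consider any protocol on $M$ inputs whose three messages take fractions $a,b,c$ of the length. Among $M$ binary words, some two agree on a $\frac12-o(1)$ fraction of the positions, and some three agree on a $\frac14-o(1)$ fraction, as $M\to\infty$. This follows by choosing the words at random, since $p^2+(1-p)^2\ge\frac12$ and $p^3+(1-p)^3\ge\frac14$. Each of the following attacks gives Bob the same view for two inputs, at the stated cost up to $o(1)$.
\begin{enumerate}
\item Erase Bob's message. Alice's two messages then depend only on $x$, so erase the positions where a closest pair differs. The cost is $\frac12a+b+\frac12c$.
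\item In the first message, erase the positions where a closest pair differs. Erase all of the third message. The cost is $\frac12a+c$.
\item In the first message, erase all positions outside the agreement of a best triple, and let Bob's message through. Two of the three replies differ on at most $\frac23$ of the positions; erase those. The cost is $\frac34a+\frac23c$.
\end{enumerate}
The average of these costs with weights $\frac{10}{17},\frac1{17},\frac6{17}$ is $\frac{10}{17}(a+b+c)=\frac{10}{17}$. Hence $\alpha_3\le\frac{10}{17}$.
\end{proof}

\end{document}
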